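# Explicit Codes for Memories with Stuck Cells and Adversarial Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary memory has $N$ cells, of which only $d$ can be written. The others are stuck at arbitrary values. The encoder sees the defects, the decoder knows neither their positions nor their number, and an adversary flips $e$ cells before the memory is read. We give two deterministic polynomial-time constructions for this model that compete with ordinary error-correcting codes of length $d$.

When $d$ is a constant fraction of $N$, the first construction attains the Zyablov bound for length $d$. It has positive rate whenever $e/d$ is bounded below $1/4$, and this threshold is optimal. The second construction works for all $d$ and stores $d-O(e\log(2d/e))-\operatorname{polylog}N$ bits. Once $e\ge\operatorname{polylog}N$, this redundancy is optimal up to a constant factor, even for a decoder that is told where the defects are.

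## 1 Introduction

This paper studies memories with both permanent defects and transient errors. Some cells are *frozen*, and only the encoder knows which. After writing, further cells are flipped, and neither party knows which. A decoder that knew the frozen cells could ignore them and use an ordinary code on the rest. We ask how much of that performance an explicit code can keep without this knowledge.

Kuznetsov and Tsybakov [KT74] showed that, without errors, the decoder's ignorance is asymptotically free. Tsybakov [Tsy75] added errors to the model, and further existence bounds appear in [Tsy78, BP78, Bli92]. Heegard and El Gamal [HE83] determined the capacity for random defects and errors. Algebraic constructions mostly follow Heegard's partitioned linear codes [Hee83]; see [APTW22, DMG26] for recent work. A binary code of that kind which masks every set of $t$ defects rests on a code of distance greater than $t$. Its rate therefore vanishes once half of the cells are frozen.

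Constructions that approach capacity tolerate few errors. Dumer [Dum90] obtained redundancy $t+o(N)$ in a setting that allows errors, necessarily $o(N)$ of them. Building on Shpilka [Shp13], Gabizon and Shaltiel [GS12] gave an explicit scheme with a randomized encoder that corrects $o(\sqrt N)$ errors. Con, Gabrys and Yaakobi [CGY24] introduced *strong* stuck-at codes, whose decoder does not know the number of defects. Their deterministic encoder comes within $\varepsilon N$ bits of capacity in time $N^{O(1/\varepsilon)}$, and their codes correct no errors.

The explicit schemes of [GS12, CGY24] store a short seed that tells the decoder how to read the rest. Errors make this hard. Protecting the seed requires spreading it over the unfrozen cells, and such a spreading itself needs a seed. If the decoder tries every seed, the frozen cells can forge valid encodings under the wrong ones.

We allow forgeries and arrange to defeat them. Each encoding carries a timestamp, and the decoder accepts the one whose timestamp beats all the others. The encoder lists in advance the forgeries that errors could complete, and picks a timestamp that beats them. This comparison rule comes from the bounded time-stamps of Israeli and Li [IL93]. The main work is to prevent forgeries from depending on what the encoder writes. We use expanders for this when many cells are unfrozen, and non-malleable extractors when few are.

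The rest of this section gives the model, the results and the tools. Section 2 proves the existence of short inner codes, and Section 3 uses them to reach the Zyablov bound. Section 4 obtains order-optimal redundancy given a clean side channel. Section 5 removes that channel.

### 1.1 Problem setup

Let $\mathbf v\in\{0,1\}^N$ be the initial memory and $S\subseteq[N]$ the set of unfrozen cells. The vectors that agree with $\mathbf v$ outside $S$ form a *subcube* $Q(\mathbf v,S)$ of dimension $d=|S|$.

**Definition 1.1.** An *$e$-error-correcting strong stuck-at code* with message lengths $k(\cdot)$ is a pair $(\mathrm{Enc},\mathrm{Dec})$ with the following properties. For all $\mathbf v$, all $S$ with $k(|S|)\ge1$, and all $\mathbf m\in\{0,1\}^{k(|S|)}$:

1. *Consistency:* $\mathbf x=\mathrm{Enc}(\mathbf v,S,\mathbf m)$ lies in $Q(\mathbf v,S)$.
2. *Decodability:* $\mathrm{Dec}(\mathbf x')=\mathbf m$ for every $\mathbf x'$ within Hamming distance $e$ of $\mathbf x$.

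The decoder knows only $N$ and $e$. Errors may hit any cell, frozen or not. The code is *explicit* if construction, encoding and decoding take deterministic time polynomial in $N$.

For fixed $\mathbf v$ and $S$, the encodings form an ordinary code of length $d$ and distance greater than $2e$. For $1\le e\le d$, the Hamming and Plotkin bounds give

$$k(d)\le d-e\log(d/e),\qquad\text{and}\qquad k(d)\le\log(2d)\ \text{ if } e\ge d/4. \tag{1}$$

### 1.2 Our results

Let $H$ be the binary entropy function. The Zyablov bound [Zya71] is

$$R_{\mathrm Z}(\delta)=\max_{\delta\le p\le1/2}\,(1-H(p))(1-\delta/p),\qquad 0<\delta<1/2.$$

It is the rate of classical concatenated codes of relative distance $\delta$. Our first theorem achieves this rate on the unfrozen cells.

**Theorem 1.2.** For every $\varepsilon>0$, all sufficiently large $N$ and every $e\ge1$, there is an explicit $e$-error-correcting strong stuck-at code with

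$$k(d)\ge d\cdot R_{\mathrm Z}(2e/d)-\varepsilon N\qquad\text{for all } d>4e.$$

The exponent of the running time does not depend on $\varepsilon$.

Thus, at every defect fraction $\rho<1$, the rate is positive for every error fraction below $(1-\rho)/4$. By (1), no code has positive rate beyond this point.

Our second theorem has no additive loss proportional to $N$.

**Theorem 1.3.** There is an absolute constant $C$ such that, for all sufficiently large $N$ and every $e\ge1$, there is an explicit $e$-error-correcting strong stuck-at code with

$$k(d)\ge d-Ce\log(2d/e)-\log^CN\qquad\text{for all } d\ge e.$$

For $\log^CN\le e\le d/2$, the redundancy $d-k(d)$ matches (1) up to a constant factor. The cost of an error is governed by $d$, although it may occur in any of $N$ places. For example, polylogarithmically many unfrozen cells suffice to store $0.99d$ bits and correct $\Omega(d)$ errors.

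The constants in both constructions are large, and the algorithms do not run in near-linear time. We do not determine the exact optimal rate, which is open even without defects.

### 1.3 Preliminaries

Logarithms are to base 2, and $\mathrm{SD}$ denotes statistical distance. A multiset in $\mathbb F_2^n$ is *$\delta$-biased* if every nontrivial character has mean at most $\delta$ in absolute value on it. We use the following known results.

**Lemma 1.4** ([AGHP92]). A $\delta$-biased multiset in $\mathbb F_2^n$ of size $O((n/\delta)^2)$ can be constructed in time $\operatorname{poly}(n/\delta)$.

**Lemma 1.5** (lossless condensers [GUV09]; linear form in [Che09, CI15]). Fix $\alpha,\delta>0$. For $k\le n$ there are explicit linear maps $\phi_t:\mathbb F_2^n\to\mathbb F_2^r$, indexed by strings $t$ of length $O(\log n)$, with $r\le(1+\alpha)k+O(\log n)$. They satisfy $\mathbb E_t|\phi_t(X)|\ge(1-\delta)|X|$ for every set $X$ of size at most $2^k$.

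**Lemma 1.6** (non-malleable extractors [Li23]). There is a constant $C_1\ge1$ with the following property. Let $s=C_1\log(n/\delta)$, let $C_1\log(s/\delta)\le k\le n$, and let $m\le k/4$. There are explicit maps $a_t:\{0,1\}^n\to\{0,1\}^m$, for $t\in\{0,1\}^s$, such that

$$\mathbb E_t\max_{t'\ne t}\mathrm{SD}\big((a_t(X),a_{t'}(X)),\ (U,a_{t'}(X))\big)\le\delta.$$

Here $X$ is uniform on any set of size at least $2^k$, and $U$ is an independent uniform string.

This is the usual definition, applied to the tampering function that picks the worst $t'$ for each $t$.

**Lemma 1.7** (expander codes [SS96]). There are constants $\theta>0$ and $\Lambda\in\mathbb N$ such that, for all large $B$, there is an explicit binary linear code of length $B$ and dimension at least $\theta B$. It has a parity-check matrix with at most $\Lambda$ ones per column, and a polynomial-time decoder for $\theta B$ errors.

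Intermediate lengths are obtained by appending zero coordinates. The next lemma collects two standard consequences of algebraic-geometry codes. It is derived in the appendix.

**Lemma 1.8.**

(a) For $1\le e\le B$ there is an explicit linear map $\mathrm{Syn}$ from $\mathbb F_2^B$ to $O(e\log(2B/e))$ bits. Any vector of weight at most $e$ can be recovered from its image in polynomial time.

(b) Fix $\beta,\zeta\in(0,1)$. For all large $s$ and $n$ there is an explicit code of length $n$ over $\{0,1\}^s$ that carries at least $(1-\beta-\zeta)sn$ bits. Given symbols $\hat c_j$ and weights $\omega_j\in[0,1]$, at most one codeword $\mathbf c$ satisfies

$$\sum_{j:\,c_j=\hat c_j}\omega_j-\sum_{j:\,c_j\ne\hat c_j}\omega_j>(1-\beta)n, \tag{2}$$

and it can be found in polynomial time.

## 2 Existential result

Our inner encoder writes a point near a *center*, which is allowed to disagree with some frozen cells. This device is familiar from the random-noise setting [HE83]. For worst-case frozen values it can fail, because an entire subcube may lie close to one center. We therefore take many independent sets of centers, distinguished by *colors*, and show that each subcube spoils only a few colors.

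Let $1/\zeta$ be an integer and put $J=4/\zeta$. Let $\gamma\in(0,1]$ and $p\in(0,1/2)$ be multiples of $\zeta$ with $\gamma(1-H(p))\ge4\zeta$. For a block length $b$, put

$$\Sigma=\{0,1\}^{\lfloor(\gamma(1-H(p))-3\zeta)b\rfloor}.$$

**Proposition 2.1.** Fix $q$, and let $b$ be a sufficiently large multiple of $\zeta^{-2}$. There is a list of centers in $\{0,1\}^b$, each with a color in $[q]$ and a label in $\Sigma$. Each subcube $Q$ has a set $\mathrm{Exc}(Q)$ of at most $J$ exceptional colors, and the following hold.

1. If a center is within distance $pb$ of a point $\mathbf u$, its color is in $\mathrm{Exc}(\{\mathbf u\})$.
2. Let $\dim Q=\gamma b$, $z\notin\mathrm{Exc}(Q)$ and $a\in\Sigma$. There is a distribution $\nu_{Q,z,a}$ on $Q$ such that:
   - (i) every point of its support is within distance $(1-\gamma)pb$ of a center with color $z$ and label $a$;
   - (ii) a center within distance $pb$ of its support either has its color in $\mathrm{Exc}(Q)$, or has color $z$ and label $a$;
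   - (iii) its marginal on any set of at most $\zeta b/6$ coordinates is $b^{-2}$-close to that of the uniform distribution on $Q$.

*Proof.* For each color and label, draw $\lfloor2^{((1-\gamma)(1-H(p))+2\zeta)b}\rfloor$ independent uniform centers. Each color then has at most $2^{(1-H(p)-\zeta)b}$ centers.

The balls of radius $pb$ around the centers of color $z$ cover, in expectation, at most a $2^{-\zeta b}$ fraction of $Q$. Put $z$ in $\mathrm{Exc}(Q)$ if they cover more than a $2^{-\zeta b/2}$ fraction. Item 1 is then immediate. Each color is exceptional with probability at most $2^{-\zeta b/2}$, independently of the others. There are $3^b$ subcubes, so the probability that one of them has $J$ exceptional colors is at most $3^bq^J4^{-b}=o(1)$.

Now fix $Q,z,a$, and condition on all centers except those with color $z$ and label $a$. Call a center *forbidden* if it has a non-exceptional color other than $z$, or has color $z$ and a label other than $a$. Let $X$ be the set of points of $Q$ within distance $pb$ of a forbidden center. The conditioning determines $X$.

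Let $f=(1-\gamma)b$. Call a center with color $z$ and label $a$ *near* if it disagrees with $Q$ on at most $pf$ of the $f$ frozen coordinates. This has probability at least $2^{-(1-H(p))f}/(f+1)$. Hence at least $2^{\zeta b}$ centers are near, except with probability $\exp(-2^{\Omega(b)})$.

Overwrite the frozen coordinates of the near centers with their values in $Q$. This gives independent uniform points of $Q$, all satisfying (i). Let $\nu$ be their empirical distribution. By Hoeffding's inequality, $\nu$ agrees with the uniform distribution to within $2^{-\zeta b/3}$ on $X$ and on every subcube of $Q$, except with probability $\exp(-2^{\Omega(b)})$. A union bound makes this true for all $Q,z,a$ simultaneously.

If $z\notin\mathrm{Exc}(Q)$, then $\nu(X)\le q2^{-\zeta b/2}+2^{-\zeta b/3}$. Let $\nu_{Q,z,a}$ be $\nu$ conditioned on avoiding $X$. It satisfies (ii), and the distance in (iii) is at most $2^{\zeta b/6}2^{-\zeta b/3}+\nu(X)\le b^{-2}$. ∎

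We use the proposition only for constant $b$. The centers and distributions can therefore be found by exhaustive search.

## 3 Construction attaining the Zyablov bound

In this section we prove Theorem 1.2.

### 3.1 Auxiliary claim

**Claim 3.1.** For all $L$ and $\lambda>0$ there is $b_0$ such that the following holds for every multiple $b$ of $b_0$ and every sufficiently large square $n$. There are $L$ explicit partitions of $[nb]$ into $n$ blocks of size $b$ such that:

1. blocks from different partitions share at most $\lambda b$ cells;
2. for every $S\subseteq[nb]$ we have $\sum_{y=1}^L\mathrm{Var}_y(S)\le1/2$, where $\mathrm{Var}_y(S)$ is the variance of the density of $S$ in a random block of partition $y$.

*Proof.* Take a $\Delta$-regular graph on $n$ vertices whose nontrivial normalized eigenvalues have absolute value at most $\min(\lambda/2,1/L)$. A constant power of the graph of [GG81] will do. Put $b_0=\Delta^{L-1}$. Identify the cells with walks on $L$ vertices, each repeated $b/b_0$ times. Partition $y$ groups the walks by their $y$-th vertex.

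The fraction of a block that lies in a given block of another partition is an entry of a positive power of the transition matrix. It is at most $1/n+\lambda/2\le\lambda$.

Let $f$ be the indicator of $S$ minus its mean, and let $f_y$ be its average over the blocks of partition $y$. Take inner products with respect to the uniform measure, and put $\sigma=\sum_y\|f_y\|^2=\sum_y\mathrm{Var}_y(S)$. For $y\ne y'$ we have $\langle f_y,f_{y'}\rangle\le\|f_y\|\|f_{y'}\|/L$, so $\|\sum_yf_y\|^2\le2\sigma$. Hence $\sigma=\langle f,\sum_yf_y\rangle\le\frac12\sqrt{2\sigma}$, which gives $\sigma\le1/2$. ∎

### 3.2 Encoding and decoding algorithms

We choose the constants in the following order.

- Let $1/\zeta$ be an integer that is large in terms of $\varepsilon$.
- A *profile* is a triple $(\gamma,p,\beta)$, with $\gamma,p$ as in Section 2 and $\beta\in(0,1)$ a multiple of $\zeta$. Give each profile $\zeta^{-3}$ *seeds* of its own. Let $[L]$ be the set of all seeds.
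- Fix a tournament on a set $[q]$ of colors such that, for any set of at most $LJ/\zeta$ colors, some color outside the set beats all of them [Erd63].
- Let $b$ be large enough for Proposition 2.1 and Lemma 1.8(b), for every profile. Require also that $b_0\zeta^{-2}$ divides $b$, where $b_0$ comes from Claim 3.1 with $\lambda=\zeta/6$.

Let $n$ be the largest square that is at most $N/b$. We use only the first $nb=(1-o(1))N$ cells. Seed $y$ uses partition $y$. Each profile has its own centers, and its own outer code over $\Sigma$ from Lemma 1.8(b).

A profile is *admissible* for $d$ if

$$\gamma\le d/N-2\zeta\qquad\text{and}\qquad\beta\gamma p\ge2e/N+6\zeta. \tag{3}$$

Let $k(d)$ be the largest message length of the outer code of an admissible profile, or $0$ if there is none.

A *tag* is a pair $(y,z)$ of a seed and a color. Using the profile of $y$, define the score of a block $\mathbf u$ by

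$$g_{y,z}(\mathbf u)=\max\{0,\ pb-\operatorname{dist}(\mathbf u,\text{centers of color }z)\}.$$

Let $G_{y,z}(\mathbf x)$ be the sum of these scores over the blocks of partition $y$. Flipping one cell changes $G_{y,z}$ by at most 1. Item 1 of Proposition 2.1 gives

$$\textstyle\sum_zG_{y,z}(\mathbf x)\le JN\qquad\text{for all } y \text{ and } \mathbf x. \tag{4}$$

**Algorithm 1 (encoding).**

1. Take an admissible profile that attains $k(d)$. Choose a seed $y$ of this profile for which at most $\zeta n$ blocks have fewer than $\gamma b$ unfrozen cells. Freeze further cells until these blocks have none and every other block has exactly $\gamma b$. Let $Q_j$ be the resulting subcube of block $j$.
2. Call $(y,z')$ *heavy* if $z'\in\mathrm{Exc}(Q_j)$ for more than $\zeta n$ blocks $j$. For $y'\ne y$, call $(y',z')$ heavy if the mean of $G_{y',z'}$ on $\prod_jQ_j$ exceeds $\zeta N$. All other tags are *light*. Choose a color $z$ that beats the color of every heavy tag.
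3. Let $\mathbf c$ be the outer encoding of the message. Call block $j$ *skipped* if $Q_j$ is a point or $z\in\mathrm{Exc}(Q_j)$. Let $\nu$ be the product distribution that is uniform on $Q_j$ in skipped blocks and equals $\nu_{Q_j,z,c_j}$ in the others.
4. Output a point $\mathbf x$ in the support of $\nu$ such that $G_{y',z'}(\mathbf x)\le2\zeta N$ for every light tag with $y'\ne y$.

**Algorithm 2 (decoding $\mathbf x'$).**

1. Call a tag *active* if its score on $\mathbf x'$ exceeds $e+3\zeta N$. Find the active tag $(y,z)$ whose color beats the colors of all other active tags. Read $(\gamma,p,\beta)$ from $y$, and put $\mu=\gamma pb$.
2. In block $j$ of partition $y$, let $\hat c_j$ be the label of a nearest center of color $z$, and let $g_j$ be the block's score. Let $\omega_j$ be $2g_j/\mu-1$, truncated to $[0,1]$.
3. Decode the outer code using Lemma 1.8(b).

### 3.3 Analysis

**Rate.** For large $N$, the outer code of a profile carries at least

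$$\big(\gamma(1-H(p))(1-\beta)-5\zeta\big)N$$

bits. Let $p^*$ attain $R_{\mathrm Z}(2e/d)$, and put $\gamma^*=d/N$ and $\beta^*=2e/(dp^*)$. We may assume that $\gamma^*(1-H(p^*))(1-\beta^*)>\varepsilon$, since otherwise the claimed bound is trivial. Each of the three factors then exceeds $\varepsilon$.

Choose multiples of $\zeta$ with $\gamma^*-\gamma\in[2\zeta,3\zeta]$, and with $p-p^*$ and $\beta-\beta^*$ in $[\zeta^{1/3},2\zeta^{1/3}]$. For small $\zeta$ they form a profile, and

$$\beta\gamma p\ge\gamma(\beta^*p^*+\zeta^{2/3})\ge2e/N-3\zeta+\tfrac\varepsilon2\zeta^{2/3}\ge2e/N+6\zeta.$$

The profile is therefore admissible. By uniform continuity, $k(d)\ge dR_{\mathrm Z}(2e/d)-\varepsilon N$ once $\zeta$ is small enough in terms of $\varepsilon$.

**Proposition 3.2.** Algorithm 1 can always be carried out in deterministic polynomial time.

*Proof.* The density of $S$ among the $nb$ cells is at least $\gamma+\zeta$. By Claim 3.1, one of the $\zeta^{-3}$ seeds of the profile has $\mathrm{Var}_y(S)\le\zeta^3$. Chebyshev's inequality shows that this seed is suitable for Step 1.

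Each seed has at most $J/\zeta$ heavy tags. For $y$ this follows from $|\mathrm{Exc}(Q_j)|\le J$, and for the other seeds it follows from (4). So the color $z$ of Step 2 exists, and it is not the color of any heavy tag. In particular, at most $2\zeta n$ blocks are skipped. The means in Step 2 are computed block by block.

For Step 4, fix a light tag $(y',z')$ with $y'\ne y$. A block of partition $y'$ meets at most $b$ blocks of partition $y$, each in at most $\zeta b/6$ cells. These pieces are independent under $\nu$. By (iii), the content of the block under $\nu$ is $1/b$-close to its content under the uniform distribution on $\prod_jQ_j$. Block scores lie in $[0,b]$, so

$$\mathbb E_\nu G_{y',z'}\le\zeta N+n\le\tfrac32\zeta N.$$

Each block score is independent of all but at most $b^2$ of the block scores. Hence $\mathrm{Var}_\nu G_{y',z'}\le nb^4$.

Let $\Phi$ be the sum of $(G_{y',z'}-\mathbb E_\nu G_{y',z'})^2$ over these light tags. Then $\mathbb E_\nu\Phi=O(N)$. Moreover, $\Phi$ is a sum of $O(n^2)$ terms, each depending on at most $2b$ blocks of partition $y$. The method of conditional expectations therefore finds $\mathbf x$ in the support of $\nu$ with $\Phi(\mathbf x)=O(N)$. All the deviations are then $O(\sqrt N)$, so $\mathbf x$ satisfies Step 4. ∎

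*Proof of Theorem 1.2.* It remains to show that Algorithm 2 is correct when $\operatorname{dist}(\mathbf x,\mathbf x')\le e$.

Consider a light tag $(y,z')$ with $z'\ne z$. By (ii), it scores zero on block $j$ unless the block is skipped or $z'\in\mathrm{Exc}(Q_j)$. Hence $G_{y,z'}(\mathbf x)\le3\zeta N$. Together with Step 4, this shows that every active tag other than $(y,z)$ is heavy.

By (i), the tag $(y,z)$ scores at least $\mu$ on each block of $\mathbf x$ that is not skipped. Since $n\mu=(1-o(1))\gamma pN$, condition (3) gives

$$G_{y,z}(\mathbf x')\ge(1-2\zeta)n\mu-e>e+3\zeta N.$$

So $(y,z)$ is active. It beats every other active tag, and the decoder selects it.

Suppose block $j$ is not skipped and suffers $e_j$ errors. Then $g_j\ge\mu-e_j$. If $\hat c_j=c_j$, this gives $\omega_j\ge1-2e_j/\mu$. If $\hat c_j\ne c_j$, then by (ii) the chosen center was at distance more than $pb$ before the errors, so $g_j\le e_j$. In that case $e_j\ge\mu/2$ and $-\omega_j\ge1-2e_j/\mu$.

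A skipped block contributes at least $-1$ to the left side of (2). That side is therefore at least $(1-4\zeta)n-2e/\mu$, which exceeds $(1-\beta)n$ by (3). The outer decoder returns the message. ∎

## 4 Construction with a clean side channel

We turn to Theorem 1.3. In this section the encoder may hand the decoder some metadata that suffers neither defects nor errors.

For a map $h:[N]\to[B]\cup\{\bot\}$, define $\pi_h:\mathbb F_2^N\to\mathbb F_2^B$ by

$$\pi_h(\mathbf x)_j=\sum_{i:\,h(i)=j}x_i.$$

This map is linear and does not increase Hamming distance. The next claim uses the duality between linear condensers and extractors from [Che09].

**Claim 4.1.** Given a subspace $V\subseteq\mathbb F_2^B$, one can find in polynomial time $\dim V-O(\log B)$ linear functionals on $\mathbb F_2^B$ that are independent on $V$. They can be reconstructed in polynomial time from a description of $O(\log^2B)$ bits, without knowing $V$.

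*Proof.* Use Lemma 1.5 with $\alpha=\delta=1/4$. A linear map that is not injective on a subspace at least halves its size. So for any subspace, some seed gives an injective map, and we can find it by trying all seeds.

Let $k=\dim V$. Choose $\phi:\mathbb F_2^B\to\mathbb F_2^r$ injective on $V$, with $r\le\frac54k+O(\log B)$. Next choose $\psi$ on $\mathbb F_2^r$ that is injective on $\phi(V)^\perp$ and has output length at most $\frac54(r-k)+O(\log B)$.

Since $\ker\psi\cap\phi(V)^\perp=\{0\}$, the functionals $\langle\mathbf a,\phi(\cdot)\rangle$, for $\mathbf a$ in a basis of $\ker\psi$, are independent on $V$. Their number is at least $\frac{15}{16}k-O(\log B)$. This is at least $k/2$ unless $k=O(\log B)$.

Replace $V$ by the subspace on which they vanish, and repeat. There are $O(\log B)$ rounds, each described by two seeds and two dimensions. ∎

**Proposition 4.2.** Let $1\le e\le d\le N$ and $|S|\le d$. Given $O(e\log(2d/e)+\log^2N)$ bits of clean metadata, one can explicitly store $|S|-e-O(\log N)$ bits and correct $e$ errors.

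*Proof.* Let $B$ be the power of two in $[d^2/e,2d^2/e)$. Take a universal family of maps $[N]\to[B]$ of size $\operatorname{poly}(N)$. A random member has at most $d^2/(2B)\le e$ colliding pairs in $S$ on average. So the encoder can find a member $h$ with $|h(S)|\ge|S|-e$.

As $\mathbf x$ ranges over $Q(\mathbf v,S)$, the vector $\pi_h(\mathbf x)$ ranges over a coset of the space of vectors supported on $h(S)$. Apply Claim 4.1 to this space. By Gaussian elimination, choose $\mathbf x$ so that the functionals evaluate to the message on $\pi_h(\mathbf x)$.

The metadata consists of $d$, the message length, $h$, the description of the functionals, and $\mathrm{Syn}(\pi_h(\mathbf x))$. By Lemma 1.8(a), it has the stated size. The vector $\pi_h(\mathbf x')-\pi_h(\mathbf x)$ has weight at most $e$, and the decoder can compute its syndrome. The decoder therefore recovers $\pi_h(\mathbf x)$, and then the message. ∎

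## 5 Final construction

The following theorem stores the metadata inside the memory at a constant-factor cost.

**Theorem 5.1.** There is an integer $C_0\ge2$ such that the following holds for all large $N$ and all integers $\ell\ge\log^{C_0}N$. There is an explicit code that stores $\ell$ bits whenever $|S|\ge C_0\ell$ and corrects $\ell$ errors. Its decoder knows only $N$ and $\ell$.

### 5.1 Auxiliary claim

Consider maps $h_y:[N]\to[B]\cup\{\bot\}$ and a set $S$. A *$y$-bucket* is a nonempty set of the form $S\cap h_y^{-1}(j)$, with $j\in[B]$. If the $y'$-buckets were unions of $y$-buckets, then whatever is written through $h_y$ would determine what is read through $h_{y'}$. A forgery could then copy the encoder's timestamp. The next claim rules this out. Like Chattopadhyay and Zuckerman [CZ16], we use non-malleability to obtain near-independence among most seeds.

**Claim 5.2.** Let $1/\eta$ be an integer. There are constants $K,C'$ such that the following holds for large $N$ and every power of two $B$ with $\log^{C'}N\le B\le N$. There are $L\le\sqrt B$ explicit maps $h_y:[N]\to[B]\cup\{\bot\}$ such that, for every $S$ of size $KB$, some $y$ satisfies:

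1. there are at least $(1-\eta)B$ $y$-buckets;
2. for every $y'\ne y$, at most $\eta B$ of the $y'$-buckets are unions of $y$-buckets.

*Proof.* **The maps.** Put $A=32/\eta$, let $w\ge8A/\eta^2$ be a constant power of two, and put $K=wA$. Identify cells with strings of length $n=\lceil\log N\rceil$, and identify $[B]$ with the field $\mathbb F$ of size $B$. Put $\alpha=1/(24C_1)$, and take $C'$ large in terms of these constants. We use three objects.

- Lemma 1.6, with $k=\log B$ and error $B^{-6\alpha}$, gives maps $a_t$ with $w$ possible outputs. The number of seeds $t$ lies between $B^{6\alpha}$ and $B^{7\alpha C_1}$.
- Lemma 1.5, for sets of size $KB$ and error $1/(16w)$, gives maps $\phi_t$ whose range has size at most $B^{1+2\alpha}$. Their seed is shorter than $t$, so we use a prefix of $t$. Regard the range as a subset of $\mathbb F\times V$, where $V\subseteq\mathbb F$ has size $\lceil B^{2\alpha}\rceil$.
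- Lemma 1.4 gives a $(1/|V|)$-biased multiset $\Gamma$ in $\mathbb F$, of size at most $B^{5\alpha}$.

The indices are pairs $y=(t,c)$, where $c$ runs over the distinct elements of $\Gamma$. Define

$$h_{t,c}(i)=\begin{cases}u+cv&\text{if }a_t(i)=0\text{ and }\phi_t(i)=(u,v),\\ \bot&\text{if }a_t(i)\ne0.\end{cases}$$

There are at most $B^{(7C_1+5)\alpha}\le\sqrt B$ maps.

**Choosing $t$.** Let $S_t=\{i\in S:a_t(i)=0\}$, and take $X$ uniform on $S$. Call $t$ *regular* if the maximum in Lemma 1.6 is at most $1/(4w^2)$. At most a $4w^2B^{-6\alpha}$ fraction of the seeds are irregular. For distinct regular $t,t'$,

$$|S_t|\ge\frac{|S|}{2w}=\frac{AB}2,\qquad|S_t\cap S_{t'}|\le\frac{2|S|}{w^2}\le\frac{\eta^2B}4. \tag{5}$$

For each $y'=(t',c')$ with $t'$ irregular, let $R_{y'}$ consist of one cell from each $y'$-bucket. Say that $y'$ *spoils* a regular $t$ if $|R_{y'}\cap S_t|>\eta B$. It spoils fewer than $2/\eta$ seeds. Otherwise, inclusion–exclusion and (5) would give

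$$B\ge|R_{y'}|\ge\frac2\eta\cdot\eta B-\binom{2/\eta}2\frac{\eta^2B}4\ge\frac32B.$$

The fraction of spoiled seeds is therefore at most $(2/\eta)\cdot|\Gamma|\cdot4w^2B^{-6\alpha}=o(1)$.

By Markov's inequality, at least three quarters of all seeds satisfy $|\phi_t(S)|\ge|S|-AB/4$. Fix such a $t$ that is regular and unspoiled. Then $T=\phi_t(S_t)$ has size at least $AB/4$.

**Choosing $c$.** Let $n_c(j)$ be the number of $(u,v)\in T$ with $u+cv=j$, and put $T_v=\{u:(u,v)\in T\}$. For $v\ne v'$, the multiset $(v+v')\Gamma$ is also $(1/|V|)$-biased. Apply the expander mixing lemma to its Cayley graph. For random $c\in\Gamma$, the expected number of pairs $(u,u')\in T_v\times T_{v'}$ with $u+cv=u'+cv'$ is at most

$$\frac{|T_v||T_{v'}|}B+\frac{\sqrt{|T_v||T_{v'}|}}{|V|}.$$

The pairs with $v=v'$ contribute $|T|$ in total. Summing and applying Cauchy–Schwarz gives $\mathbb E_c\sum_jn_c(j)^2\le|T|^2/B+2|T|$. So we can fix $c$ with

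$$\sum_j\big(n_c(j)-|T|/B\big)^2\le2|T|.$$

Since $|T|/B\ge2$, it follows that

$$|\{j:n_c(j)\le1\}|\le8B^2/|T|\le\eta B. \tag{6}$$

**Verification.** Let $y=(t,c)$. Item 1 follows from (6). For item 2, let $y'=(t',c')\ne y$, and note that every $y$-bucket lies in $S_t$.

If $t'\ne t$ is regular, a $y'$-bucket that is a union of $y$-buckets is a nonempty subset of $S_t\cap S_{t'}$. By (5), there are at most $\eta B$ of these.

If $t'$ is irregular, such a bucket contributes a cell to $R_{y'}\cap S_t$. There are at most $\eta B$ of these, because $t$ is unspoiled.

Finally, let $t'=t$ and $c'\ne c$. The values $u+cv$ and $u+c'v$ determine $(u,v)$. So a $y$-bucket contained in a $y'$-bucket has $n_c(j)=1$, and (6) bounds the number of such buckets. ∎

### 5.2 Encoding and decoding algorithms

Fix $\eta\le\theta/(36\Lambda)$ with $1/\eta$ a power of two. Let $B$ be the least power of two with $\eta B\ge\ell$, and put $s=16\Lambda\eta B$. Then

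$$2s+4\eta B\le\theta B. \tag{7}$$

Take the maps of Claim 5.2 and write $\pi_y=\pi_{h_y}$. For large $C_0$ we have $|S|\ge KB$, and we freeze cells until $|S|=KB$.

Let $\mathcal C$ be the code of Lemma 1.7, with parity-check matrix $P$. Its dimension is at least $\ell+L$. We read the first $\ell$ information bits of a codeword as a message, and the next $L$ as a timestamp $\tau\in\{0,1\}^L$.

Suppose indices $y<y'$ carry timestamps $\tau$ and $\tau'$. We say that $y$ *beats* $y'$ if $\tau(y')=\tau'(y)$, and that $y'$ beats $y$ otherwise. Either index can win the comparison by setting one bit, provided it knows the other's timestamp.

**Algorithm 3 (encoding).**

1. Find $y$ as in Claim 5.2. Let $W$ be the space of vectors $\mathbf z$ supported on $S$ with $\pi_y(\mathbf z)=0$. Call $y'\ne y$ *movable* if $\dim P\pi_{y'}(W)\ge s$, and *rigid* otherwise.
2. For each rigid $y'$, find the codeword within distance $\theta B$ of $\pi_{y'}(\mathbf v)$, if there is one. Choose $\tau$ so that $y$ beats each such $y'$ when $y'$ carries the timestamp of that codeword.
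3. Let $\mathbf c\in\mathcal C$ encode $(\mathbf m,\tau)$. Choose $\mathbf x_0\in Q(\mathbf v,S)$ such that $\pi_y(\mathbf x_0)$ agrees with $\mathbf c$ on every coordinate that has a $y$-bucket.
4. Find $\mathbf z\in W$ such that $P\pi_{y'}(\mathbf x_0+\mathbf z)$ has weight greater than $3\Lambda\eta B$ for every movable $y'$. Output $\mathbf x=\mathbf x_0+\mathbf z$.

**Algorithm 4 (decoding $\mathbf x'$).**

1. Call $y$ *active* if $\pi_y(\mathbf x')$ is within distance $2\eta B$ of a codeword. Give $y$ the message and timestamp of that codeword.
2. Output the message of the active index that beats all other active indices.

### 5.3 Analysis

**Proposition 5.3.** A rigid index has at most $2s+\eta B$ buckets.

*Proof.* Suppose $y'\ne y$ has more. By Claim 5.2, more than $2s$ of its buckets are not unions of $y$-buckets.

Consider such a bucket, with coordinate $j$. It contains a cell $i$ such that either $h_y(i)=\bot$, or the $y$-bucket of $i$ contains a cell $i'$ outside this $y'$-bucket. Let $\mathbf z$ be the indicator of $\{i\}$ in the first case, and of $\{i,i'\}$ in the second. Then $\mathbf z\in W$, and $\pi_{y'}(\mathbf z)$ has weight at most 2 and is nonzero at $j$.

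Greedily choose $s$ such images, each nonzero at a coordinate where the earlier ones vanish. They are independent, and every vector in their span has weight at most $2s\le\theta B$. The span therefore contains no nonzero codeword, so $P$ is injective on it. Hence $y'$ is movable. ∎

*Proof of Theorem 5.1.* Steps 1–3 take polynomial time. For Step 4, draw $\mathbf z$ from a $(1/s)$-biased multiset in $W$. For a movable $y'$, choose $s$ coordinates of $P\pi_{y'}$ that are linearly independent on $W$. Let $\xi_1,\dots,\xi_s$ be their values at $\mathbf x_0+\mathbf z$, writing $0$ as $+1$ and $1$ as $-1$.

For $i\ne j$ we have $|\mathbb E\,\xi_i\xi_j|\le1/s$, so $\mathbb E(\sum_i\xi_i)^2\le2s$. If the weight in Step 4 is at most $3\Lambda\eta B<s/4$, then $\sum_i\xi_i\ge s/2$. This has probability at most $8/s$. Since $8L/s<1$, some $\mathbf z$ works for all movable indices. The multiset has polynomial size, so the encoder can find it.

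Now let $\operatorname{dist}(\mathbf x,\mathbf x')\le\ell\le\eta B$. There are three kinds of index.

*The index $y$.* The vector $\pi_y(\mathbf x)=\pi_y(\mathbf x_0)$ is within distance $\eta B$ of $\mathbf c$. So $y$ is active and carries $(\mathbf m,\tau)$.

*A movable $y'$.* If it were active, $\pi_{y'}(\mathbf x)$ would be within distance $3\eta B$ of $\mathcal C$. Its syndrome would have weight at most $3\Lambda\eta B$, contrary to Step 4.

*A rigid $y'$.* The vectors $\pi_{y'}(\mathbf x)$ and $\pi_{y'}(\mathbf v)$ differ only on coordinates that have a $y'$-bucket. Suppose $y'$ is active. By Proposition 5.3, its codeword is within distance $2s+4\eta B$ of $\pi_{y'}(\mathbf v)$. By (7), this is the codeword found in Step 2, so $y$ beats $y'$.

Thus $y$ beats every other active index, and the decoder outputs $\mathbf m$. ∎

*Proof of Theorem 1.3.* Assume first that $e\ge\log^{C_0}N$. For a suitable constant $C_2\ge1$, the metadata of Proposition 4.2 fits in $\ell=\lceil C_2e\log(2d/e)\rceil$ bits. For $d\ge e$, set $k(d)=d-\lceil C_3e\log(2d/e)\rceil$, where $C_3$ is a sufficiently large constant. Suppose $k(d)\ge1$.

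Split $[N]$ into intervals $I_1,I_2,I_3$ such that $I_1$ contains $C_0e$ unfrozen cells and $I_2$ contains $C_0\ell$. Write $\mathbf x|_I$ for $\mathbf x$ with all cells outside $I$ replaced by zero. The encoder performs three steps, in this order.

1. Store the message in $\mathbf x|_{I_3}$ by Proposition 4.2, changing only $S\cap I_3$. There is room by the choice of $C_3$.
2. Store the resulting metadata in $\mathbf x|_{I_2}$ by Theorem 5.1 with parameter $\ell$, changing only $S\cap I_2$.
3. Store $d$ and the endpoints of the intervals in the whole vector $\mathbf x$ by Theorem 5.1 with parameter $e$. Treat every cell outside $S\cap I_1$ as frozen at its current value.

No step changes a vector used by an earlier step, and each of the three vectors suffers at most $e$ errors. The decoder knows $e$, so it can decode Step 3. This reveals $\ell$ and the intervals. It then recovers the metadata, and finally the message.

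For smaller $e$, use the code for $\lceil\log^{C_0}N\rceil$ errors. Its redundancy is $O(\log^{C_0+1}N)$, which is at most $\log^CN$ for a suitable $C$. ∎

## Appendix: Missing proof

*Proof of Lemma 1.8.* Let $r\ge16$ and $g\ge r$ be powers of two, and let $\Delta\le n\le(r-1)g$. We first construct, in time $\operatorname{poly}(rg)$, a linear code of length $n$ over $\mathbb F_{r^2}$ with redundancy at most $\Delta+2g$. It will efficiently correct $a$ errors and $a'$ erasures whenever $2a+a'<\Delta$.

The $m$-th field $F_m$ of the tower of [GS96] has genus less than $r^m$. It has $(r-1)r^m$ rational places above completely split places, and a totally ramified place $P_\infty$. Generator matrices of its one-point codes are computable in polynomial time [SAK+01].

Choose $m\ge2$ with $r^{m-1}\le g\le r^m$. The extension $F_m/F_{m-1}$ is Galois with group $(\mathbb F_r,+)$. Let $F$ be the fixed field of a subgroup of order $r^m/g$. By the Hurwitz formula, $F$ has genus at most $g$. The orbits of the subgroup on the split places give $(r-1)g$ rational places of $F$. For $j<(r-1)g$, the one-point code of degree $j$ on $F$ consists of the words of the code of degree $jr^m/g$ on $F_m$ that are constant on orbits. It is therefore computable by linear algebra.

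Keep $n$ of the places and take $j=n-\Delta-g$, using the zero code if $j<0$. Riemann–Roch bounds the redundancy by $\Delta+2g$. The designed distance is $\Delta+g$, so the basic algorithm of [SV90] gives the stated decoder.

For (a), we may assume $2e+1\le B$, since otherwise the identity map suffices. Let $r$ be the least power of two that is at least $16B/e$. If $e<r$, then $\log B=O(\log(2B/e))$, and we use the syndrome of a BCH code. Otherwise take $g\in[e,2e)$, $n=B$ and $\Delta=2e+1$. Viewing bits as elements of $\mathbb F_{r^2}$, the syndrome of the code above has $O(e\log r)$ bits.

For (b), fix $r\ge32/\zeta$, let $g$ be the least power of two that is at least $n/(r-1)$, and take $\Delta=\lceil\beta n\rceil$. For large $n$, the rate is at least $1-\beta-\zeta/2$. Interleaving $\lfloor s/(2\log r)\rfloor$ copies gives the required size for large $s$. The statement about (2) is Forney's generalized minimum distance theorem [For66], applied to the errors-and-erasures decoder. ∎
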